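# Superintegrable oscillators with Rosochatius terms on spheres and hyperbolic spaces: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all analytic potentials with a nondegenerate minimum on $\mathbf S^N$ and $\mathbf H^N$, $N\ge2$, that are maximally superintegrable when Rosochatius terms of arbitrary small strengths are added. Neither separability nor polynomial integrals are assumed. With a Rosochatius term in every coordinate there are exactly two potentials, with frequency ratios $1:\dots:1$ and $2:\dots:2:1$. With one term fewer, the reflection-symmetric solutions are the oscillators with ratios $1:\dots:1:\gamma$, $\gamma$ rational, together with a new one-parameter family of $1:2$ oscillators in dimension two. We also prove the numerical conjecture of Ballesteros, Blasco, Herranz and Musso on the superintegrable cases of their curved oscillator.

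## 1. Introduction

This paper determines the superintegrable analogues, on spaces of constant curvature $\kappa\neq0$, of the Euclidean Hamiltonian

$$
\mathcal H=\frac12\sum_{i=1}^N\left(p_i^2+\omega_i^2q_i^2\right)+\sum_{i=1}^N\frac{\lambda_i}{q_i^2}.\tag{1.1}
$$

In flat space, commensurate frequencies make (1.1) maximally superintegrable for all values of the Rosochatius parameters $\lambda_i$ [1].

On $\mathbf S^2$ and $\mathbf H^2$, the classification of systems with quadratic integrals [2] contains the Higgs oscillator [3] and a $1:2$ oscillator. Ballesteros, Blasco, Herranz and Musso [4] embedded the latter in an integrable family with parameters $\Omega_1,\Omega_2,\lambda_1,\lambda_2$. Their numerical trajectories closed only for $\Omega_2=4\Omega_1$ and $\lambda_2=0$, and they left the effect of $\lambda_2$ unexplained. They also conjectured that every $m:n$ oscillator has a superintegrable curved analogue.

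Such analogues were constructed by Ballesteros, Herranz, Kuru and Negro [5]. On the sphere they belong to the curved Tremblay–Turbiner–Winternitz (TTW) family [6, 7]. Converse results in the spirit of Bertrand's theorem were obtained by Onofri and Pauri [8] and by Gonera and Kaszubska [9], under the assumption that the potential separates in polar coordinates.

Our aim is a classification in which the potential is an arbitrary analytic function and the dimension is arbitrary. We show that:

- only two potentials are superintegrable with all $N$ Rosochatius terms, so in dimension two only the ratios $1:1$ and $1:2$ survive;
- with one Rosochatius term in dimension two, the oscillator of [5] is the only reflection-symmetric solution for each ratio other than $1:2$;
- for the ratio $1:2$ there is a whole one-parameter family of solutions;
- the integrable oscillator of [4] is superintegrable exactly in the case found there.

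Section 2 fixes the setting and proves two general lemmas. Section 3 revisits the known oscillators, and Section 4 presents the new family. The main theorem is stated and proved in Section 5. Section 6 treats the Hamiltonian of [4], and Section 7 lists open problems.

## 2. Projective dynamics and closed trajectories

### 2.1 Ambient and Beltrami variables

Throughout, $\kappa\ne0$. The space is $x_0^2+\kappa\mathbf x^2=1$, with $\mathbf x=(x_1,\dots,x_N)$ and origin $O=(1,\mathbf 0)$. We write

$$
\mathrm C(r)=\cos\sqrt\kappa\,r,\qquad \mathrm S(r)=\frac{\sin\sqrt\kappa\,r}{\sqrt\kappa},\qquad \mathrm T=\mathrm S/\mathrm C .
$$

In Beltrami coordinates $\mathbf q=\mathbf x/x_0$ the kinetic energy is $\mathcal T=\frac12(1+\kappa\mathbf q^2)(\mathbf p^2+\kappa(\mathbf q\cdot\mathbf p)^2)$.

Let $V$ be real analytic near $O$ and let $R\subset\{1,\dots,N\}$. We study

$$
\mathcal H_\lambda=\mathcal T+V+\sum_{i\in R}\frac{\lambda_i}{x_i^2},\qquad V=\frac12\sum_i\omega_i^2x_i^2+O(|\mathbf x|^3),\qquad \omega_i>0,\quad\lambda_i\ge0 .\tag{2.1}
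$$

We call $V$ *even* if it is even in each $x_i$. The $i$-th coordinate axis is a *Higgs axis* if $V=\omega_i^2q_i^2/2$ along it.

The functions $J_{0i}=p_i+\kappa(\mathbf q\cdot\mathbf p)q_i$ commute with $\mathcal T$, and $\dot q_i=(1+\kappa\mathbf q^2)J_{0i}$. In Appell's projective time [10], $d\sigma=(1+\kappa\mathbf q^2)\,dt$, the equations of motion are therefore

$$
\frac{d^2q_i}{d\sigma^2}=F_i(\mathbf q)+\frac{2\lambda_i}{q_i^3},\qquad \mathbf F=-\frac{\nabla V+\kappa(\mathbf q\cdot\nabla V)\mathbf q}{1+\kappa\mathbf q^2}.\tag{2.2}
$$

For the Higgs potential $\omega^2\mathbf q^2/2$ one gets $\mathbf F=-\omega^2\mathbf q$.

### 2.2 Superintegrability in a potential well

A *well* of a Hamiltonian $\mathcal H$ is a component of $\{\mathcal H<\varepsilon\}$ on which $\mathcal H$ is proper and whose only critical point is a nondegenerate minimum. We call $\mathcal H$ *superintegrable* in a well if it has $2N-1$ functionally independent analytic integrals there.

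The total potential in (2.1) is strictly convex in $\mathbf x$ near $O$, where we take $x_i>0$ whenever $\lambda_i>0$. For small $\varepsilon$, the part of $\{\mathcal H_\lambda<\varepsilon\}$ lying over this region is thus a well or is empty.

**Definition.** *$V$ is $R$-superintegrable if, for some small $\varepsilon>0$, the Hamiltonian $\mathcal H_\lambda$ is superintegrable in this well for every $\lambda\ge0$ for which the well is nonempty. For $R=\emptyset$ we simply call $V$ superintegrable.*

The first lemma combines classical ideas of Gordon [11] and Weinstein [12].

**Lemma 1.** *Let $\mathcal H$ be analytic in a well, with minimum value $0$. The following are equivalent:*

1. *$\mathcal H$ is superintegrable.*
2. *A nonempty open set consists of periodic points.*
3. *There is an analytic function $\mathcal A$, with $\mathcal A(0)=0$ and $\mathcal A'>0$, such that the time-one map of $\mathcal A(\mathcal H)$ is the identity.*

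*In particular, all trajectories are then periodic and the frequencies at the minimum are commensurate.*

*Proof.* (1)⇒(2). We may take $\mathcal H$ as one of the integrals, so that they define a proper map. By Sard's theorem its image contains an open set of regular values. The corresponding fibres are unions of periodic trajectories.

(2)⇒(3). By Baire's theorem, all points of some open set have a period in one short interval. This period $t$ is a return time to a transversal hypersurface, hence analytic. The action $\mathcal A=\oint\mathbf p\,d\mathbf q$ satisfies $d\mathcal A=t\,d\mathcal H$, so locally $\mathcal A=\mathcal A(E)$ and $t=\mathcal A'(E)$, where $E$ is the energy. The energy levels are connected and analytic. Hence, for $E$ in an interval, every trajectory of energy $E$ closes after time $\mathcal A'(E)$ with action $\mathcal A(E)$.

Let $\mathcal V(E)$ be the volume of $\{\mathcal H\le E\}$. The Liouville average of $\mathbf p\cdot\partial_{\mathbf p}\mathcal H$ on such a level is $\mathcal A/\mathcal A'$. By the divergence theorem it is also $N\mathcal V/\mathcal V'$. Thus $\mathcal A$ is a multiple of $\mathcal V^{1/N}$, which is analytic on $[0,\varepsilon)$ by the analytic Morse lemma. The identity in (3) extends to the whole well by analyticity.

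(3)⇒(1). The linearized flow at the minimum is periodic, so it has $2N-1$ independent homogeneous polynomial integrals. Their averages under the circle action generated by $\mathcal A(\mathcal H)$ are analytic integrals with the same leading terms. ∎

The next lemma is a resonant version of the fact that a Birkhoff normal form determines an even potential [13].

**Lemma 2.** *Let $V$ and $\tilde V$ be even superintegrable potentials with the same frequencies. Then $V=\tilde V$ in each of the following cases:*

*(a) They agree along one coordinate axis.*

*(b) $N=2$, $\omega_1:\omega_2=m:n$, and they agree along one axis up to degree $2(m+n-1)$.*

*Proof.* Take $\mathcal A,\tilde{\mathcal A}$ from Lemma 1. Passing to integer multiples, we may assume $\mathcal A'(0)=\tilde{\mathcal A}'(0)=t_0$.

Suppose $V\ne\tilde V$. Let $k\ge2$ be the least integer for which either the part $P$ of degree $2k$ of $\tilde V-V$, or the coefficient $c$ of $E^k$ in $\tilde{\mathcal A}-\mathcal A$, is nonzero. The lowest term of $\tilde{\mathcal A}(\tilde{\mathcal H})-\mathcal A(\mathcal H)$ is $t_0P+c\mathcal H_2^k$, where $\mathcal H_2$ is the common quadratic part of the Hamiltonians. Both time-one maps are the identity. By variation of constants, this term has zero average along the linear flow:

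$$
t_0\langle P\rangle+c\,\mathcal H_2^k=0.\tag{2.3}
$$

Put $q_i=A_i\cos\theta_i$, so that $\mathcal H_2=\frac12\sum\omega_i^2A_i^2$, and write $P=\sum_{|\alpha|=k}P_\alpha\mathbf q^{2\alpha}$. Averaging (2.3) over all angles shows that every $P_\alpha$ is a nonzero multiple of $c$. It therefore suffices to find one vanishing $P_\alpha$, since then $c=0$ and $P=0$, a contradiction.

In case (a), and in case (b) with $k<m+n$, the hypothesis supplies one. In case (b) with $k\ge m+n$, the harmonic $e^{2i(n\theta_1-m\theta_2)}$ is invariant under the linear flow, so by (2.3) its coefficient in $P$ vanishes. This forces $P_\alpha=0$ whenever $\alpha_1\ge n$ and $\alpha_2\ge m$. ∎

## 3. The known curved oscillators

Introduce geodesic parallel coordinates

$$
x_0=\mathrm C(y)\mathrm C(\xi),\qquad x_N=\mathrm C(y)\mathrm S(\xi),\qquad (x_1,\dots,x_{N-1})=\mathrm S(y)\,\mathbf n,\quad|\mathbf n|=1,
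$$

in which $ds^2=dy^2+\mathrm S^2(y)\,d\mathbf n^2+\mathrm C^2(y)\,d\xi^2$. Consider

$$
\mathcal H=\mathcal T+\Omega_1\mathrm T^2(y)+\frac{U(\xi)}{\mathrm C^2(y)}+\sum_{i<N}\frac{\lambda_i}{x_i^2}.\tag{3.1}
$$

The function $I=\frac12p_\xi^2+U(\xi)$ is conserved. Since $1/\mathrm C^2=1+\kappa\mathrm T^2$, the variables $(y,\mathbf n)$ describe a Higgs oscillator with frequency $\Lambda=\sqrt{2\Omega_1+2\kappa I}$.

Use the time $dt/\mathrm C^2(y)$. By (2.2), the squares of the components of $\mathrm T(y)\mathbf n$ oscillate harmonically with frequency $2\Lambda$. In the same time, $\xi$ follows the one-dimensional Hamiltonian $I$, with some period $\Pi(I)$. Lemma 1 gives the criterion

$$
\mathcal H\text{ is superintegrable}\iff\Lambda(I)\,\Pi(I)/\pi\text{ is a rational constant.}\tag{3.2}
$$

**Proposition 1.** *Let $U=\Omega_2\gamma^{-2}\,\mathrm T^2(\gamma\xi)$ with $\gamma>0$. Then (3.1) is superintegrable if and only if $\gamma$ is rational and $\Omega_2=\gamma^2\Omega_1$. If moreover $\gamma\in\{1,\frac12\}$, it remains superintegrable when $\lambda_N/x_N^2$ is added.*

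*Proof.* For any potential $U=\alpha/\mathrm C^2(\gamma\xi)+\beta/\mathrm S^2(\gamma\xi)-\Omega_2/(\kappa\gamma^2)$, the function $s=\mathrm S^2(\gamma\xi)$ satisfies

$$
s''=-4(2\Omega_2+2\kappa\gamma^2I)\,s+\text{const}.
$$

The first claim follows from (3.2). The term $\lambda_N/x_N^2$ adds $\lambda_N/\mathrm S^2(\xi)$ to $U$. This preserves the form of $U$ for $\gamma=1$. It also does so for $\gamma=\frac12$, because $4/\mathrm S^2(\xi)=1/\mathrm S^2(\xi/2)+\kappa/\mathrm C^2(\xi/2)$. ∎

We denote the tuned potentials by

$$
V^\gamma=\frac{\omega^2}2\left(\mathrm T^2(y)+\frac{\mathrm T^2(\gamma\xi)}{\mathrm C^2(y)}\right).\tag{3.3}
$$

They are even, with frequencies $(\omega,\dots,\omega,\gamma\omega)$, and $V^1$ is the Higgs potential. For $N=2$ they are the oscillators of [5], whose superintegrability is known [5, 6, 7]. The first $N-1$ axes are Higgs axes. The last one is a Higgs axis only if $\gamma=1$, because $\kappa\ne0$.

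## 4. A new family of superintegrable 1:2 oscillators

Let $N=2$, and let $s_1\ge0\ge s_2$ be the roots of

$$
s^2+2x_0x_2\,s-x_1^2=0 .
$$

For a real parameter $\mu$, put $A_\mu(s)=1-\mu s^2$ and define

$$
W_\mu=\frac{g(s_1)-g(s_2)}{s_1-s_2},\qquad g(s)=\frac{2\omega^2s^3}{\big(\sqrt{A_\kappa(s)}+\sqrt{A_\mu(s)}\big)^2}.\tag{4.1}
$$

This is a symmetric analytic function of $s_1,s_2$, so it is analytic in $\mathbf x$ near $O$. It is even because $g$ is odd. Its quadratic part is $\frac12\omega^2(x_1^2+4x_2^2)$. On the two axes it equals

$$
W_\mu\big|_{x_2=0}=\frac{2\omega^2q_1^2}{\Big(1+\sqrt{1+(\kappa-\mu)q_1^2}\Big)^2},\qquad
W_\mu\big|_{x_1=0}=\frac{8\omega^2q_2^2}{\Big(1-\kappa q_2^2+\sqrt{(1+\kappa q_2^2)^2-4\mu q_2^2}\Big)^2}.\tag{4.2}
$$

**Proposition 2.** *For every real $\mu$, the potential $W_\mu$ is $\{1\}$-superintegrable.*

*Proof.* We have $x_1^2=-s_1s_2$ and $(x_0\pm\sqrt\kappa\,x_2)^2=(1\mp\sqrt\kappa\,s_1)(1\mp\sqrt\kappa\,s_2)$. These give the sphero-conical form of the metric,

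$$
\frac{s_1-s_2}4\left(\frac{ds_1^2}{s_1A_\kappa(s_1)}-\frac{ds_2^2}{s_2A_\kappa(s_2)}\right).
$$

The Rosochatius term $\lambda_1/x_1^2$ amounts to adding $\lambda_1/s$ to $g$. The system therefore separates, with a quadratic integral $K$:

$$
2s_jA_\kappa(s_j)\,p_{s_j}^2+g(s_j)+\frac{\lambda_1}{s_j}-Es_j=K,\qquad j=1,2.
$$

In the time $d\tau=dt/(s_1-s_2)$, both coordinates satisfy

$$
\left(\frac{ds}{d\tau}\right)^2=8A_\kappa\,(Y-X^2),\qquad Y=Es^2+Ks-\lambda_1,\qquad X=\frac{\sqrt2\,\omega s^2}{\sqrt{A_\kappa}+\sqrt{A_\mu}} .
$$

Fix a small $r>0$. If $\varepsilon$ is small, then $E$, $K$ and $\lambda_1$ are small in the well, so $|Y|<|X^2|$ on $|s|=r$. By Rouché's theorem, $Y-X^2$ has exactly four zeros in $|s|<r$.

Take an initial point with $K\neq0$, $x_1\ne0$ and both $ds_j/d\tau\ne0$. Then $Y-X^2$ is positive at $s_1$ and $s_2$. It is negative at $\pm r$, and also at or next to $0$. The four zeros are thus real and simple, and $s_1,s_2$ oscillate in two disjoint intervals.

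The boundary values of $\sqrt{X^2-Y}$ on these two intervals have opposite signs. Hence the difference of the two periods is a constant multiple of

$$
\oint_{|s|=r}\frac{ds}{\sqrt{A_\kappa}\,X\sqrt{1-Y/X^2}}
=\sum_{n\ge0}\frac{\binom{2n}n}{4^n(\sqrt2\,\omega)^{2n+1}}\oint_{|s|=r}\frac{Y^n\big(\sqrt{A_\kappa}+\sqrt{A_\mu}\big)^{2n+1}}{\sqrt{A_\kappa}\;s^{4n+2}}\,ds .
$$

Since $\sqrt{A_\kappa}-\sqrt{A_\mu}=O(s^2)$, adding $(\sqrt{A_\kappa}-\sqrt{A_\mu})^{2n+1}$ to $(\sqrt{A_\kappa}+\sqrt{A_\mu})^{2n+1}$ does not change the residue. This sum, divided by $\sqrt{A_\kappa}$, is a polynomial in $s$ of degree at most $2n$. The integrand becomes a polynomial of degree at most $4n$ divided by $s^{4n+2}$, which has no residue.

The two periods are therefore equal. As $(s_1,s_2)$ determines the position up to the sign of $x_1$, the trajectory is periodic. Lemma 1 completes the proof. ∎

We add three remarks.

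- By (4.2) and Lemma 2(a), $W_\kappa=V^2$, which is the $1:2$ oscillator of [2, 4]. Likewise, $W_0$ is $V^{1/2}$ with the axes interchanged and $\omega$ doubled. We have not found the other members in the literature.
- For each fixed ratio $\mu/\kappa$, the limit $\kappa\to0$ is the Euclidean $1:2$ oscillator.
- For $\mu<\kappa$, the first function in (4.2) is Hénon's isochrone potential [14], up to an additive constant.

**Corollary 1.** *Let $V$ be even and superintegrable, without Rosochatius terms.*

*(a) If $N=2$ and $\omega_2=\omega_1$, then $V=V^1$.*

*(b) If $N=2$ and $\omega_2=2\omega_1$, then $V=W_\mu$ for some $\mu$.*

*(c) In any dimension, all Higgs axes have the same frequency, and at most one value is repeated among the $\omega_i$.*

*Proof.* Parts (a) and (b) follow from Lemma 2(b). For (b), note that the coefficient of $q_1^4$ in (4.2) is $\omega^2(\mu-\kappa)/4$, which takes every real value.

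For (c), the restriction of $V$ to a coordinate plane is superintegrable by Lemma 1. On the plane of two Higgs axes it equals some $V^\gamma$, by Lemma 2(a), and hence $\gamma=1$. By (a), every axis with a repeated frequency is a Higgs axis. ∎

## 5. The classification

**Theorem.** *Let $\kappa\ne0$ and $N\ge2$, and let $V$ be any analytic potential as in (2.1). The following statements hold up to a permutation of the axes.*

**I.** *$V$ is $\{1,\dots,N\}$-superintegrable if and only if $V=V^1$ or $V=V^{1/2}$.*

**II.** *If $V$ is even and $R$ has $N-1$ elements, then $V$ is $R$-superintegrable if and only if one of the following holds:*

- *$V=V^\gamma$ with $\gamma$ rational, and $R=\{1,\dots,N-1\}$;*
- *$V=V^{1/2}$, and $R$ is arbitrary;*
- *$N=2$, $V=W_\mu$ with $\mu$ real, and $R=\{1\}$.*

Sufficiency is contained in Propositions 1 and 2. We prove necessity in three steps.

### 5.1 Trajectories near an axis

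As in Bertrand's theorem, the key step is a fourth-order expansion around a family of equilibria.

**Lemma 3.** *Let $N=2$, let $V$ be even and $\{1\}$-superintegrable, and put $\gamma=\omega_2/\omega_1$. If $\gamma\notin\{\frac12,1,2\}$, the first axis is a Higgs axis. If $\gamma=\frac12$, the restriction of $V$ to that axis is a polynomial in $q_1^2$.*

*Proof.* **Reduction to a Hill equation.** On the invariant axis $q_2=0$, put $u=q_1^2$, $G(u)=uV$ and $\varphi=4G''$. With $\tilde E=E-\kappa\lambda_1$, energy conservation and (2.2) give

$$
\left(\frac{du}{d\sigma}\right)^2=8\big(\tilde Eu-G(u)-\lambda_1\big),\qquad \frac{d^2\eta}{d\sigma^2}+Q(u)\,\eta=0 .
$$

Here $\eta$ is the normal variation. The analytic function $Q=-\partial F_2/\partial q_2$ does not depend on $E$ or $\lambda_1$. We have $\varphi(0)=4\omega_1^2$ and $Q(0)=\omega_2^2$.

Every small $u_0>0$ is an equilibrium, for $\tilde E=G'(u_0)$ and $\lambda_1=u_0G'(u_0)-G(u_0)>0$. Lowering $\lambda_1$ produces oscillations around $u_0$.

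By Lemma 1, the monodromy of $\eta$ along each oscillation has finite order. Its trace is continuous and takes countably many values, so it is constant. Letting the amplitude, and then $u_0$, tend to zero gives $Q=\gamma^2\varphi/4$.

Let $\theta=\Omega\sigma$ be the phase of the oscillation, measured from a turning point, and put $\Phi=\varphi(u)/\Omega^2$. Then

$$
u_{\theta\theta\theta}+\Phi u_\theta=0,\qquad \eta_{\theta\theta}+\frac{\gamma^2}4\Phi\,\eta=0,\tag{5.1}
$$

and the second equation has Floquet exponent $\gamma/2$ for all small amplitudes.

If $\varphi$ is constant, then $G=\omega_1^2u^2/2$ and the axis is a Higgs axis. Assume from now on that $\gamma\ne1,2$ and that $\varphi'(u_0)\neq0$. Put

$$
b=-3(\varphi/\varphi')'.
$$

**Expansion of $\Phi$ when $b$ is constant.** Let $z=\Phi_\theta/\Phi$. Substituting $u_\theta=z\varphi/\varphi'$ in the first equation of (5.1) gives

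$$
z_{\theta\theta}-b\,zz_\theta+\frac{b^2}9z^3+\Phi_\theta=0,\qquad\Phi_\theta=z\Phi .
$$

Write $\Phi=\sum\Phi_ke^{ik\theta}$ and $z=i\sum z_ke^{ik\theta}$, with real coefficients satisfying $\Phi_{-k}=\Phi_k$ and $z_{-k}=-z_k$. Use $a=z_1$ as the amplitude, so that $\Phi_k$ and $z_k$ are $O(a^{|k|})$. The harmonics $k=1,2,3$ of the two equations, up to errors $O(a^{8-k})$, are

$$
\begin{aligned}
\Phi_1&=a+b(az_2+z_2z_3)+\tfrac{b^2}3(a^2z_3-a^3-2az_2^2), &\Phi_1&=a(\Phi_0-\Phi_2)+z_2(\Phi_1-\Phi_3)+z_3\Phi_2,\\
\Phi_2&=2z_2-\tfrac b2(a^2-2az_3)-\tfrac{b^2}3a^2z_2, &2\Phi_2&=a(\Phi_1-\Phi_3)+z_2\Phi_0+z_3\Phi_1,\\
\Phi_3&=3z_3-baz_2+\tfrac{b^2}{27}a^3, &3\Phi_3&=a\Phi_2+z_2\Phi_1+z_3\Phi_0 .
\end{aligned}
$$

Solving order by order, we obtain

$$
\begin{aligned}
z_2&=\tfrac{1+b}3a^2-\tfrac5{648}(6-9b+b^2)a^4+\cdots,\\
z_3&=\left(\tfrac18+\tfrac{3b}{16}+\tfrac{b^2}9\right)a^3+\cdots,\\
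\Phi_3&=\left(\tfrac38+\tfrac{11b}{48}+\tfrac{b^2}{27}\right)a^3+\cdots,\\
\Phi_2&=c_2a^2+\left(-\tfrac5{54}+\tfrac{19b}{72}+\tfrac{79b^2}{1296}\right)a^4+\cdots,\\
\Phi_1&=a+\tfrac b3a^3+\left(-\tfrac b{216}+\tfrac{61b^2}{432}+\tfrac{b^3}{162}\right)a^5+\cdots,\\
\Phi_0&=1+c_0a^2+c_4a^4+\cdots,
\end{aligned}
$$

where

$$
c_0=\frac{2+b}6,\qquad c_2=\frac{4+b}6,\qquad c_4=-\frac1{216}+\frac{29b}{216}+\frac{71b^2}{864}.
$$

**The Floquet condition.** There is a solution $\eta=e^{i\gamma\theta/2}\sum\eta_ke^{ik\theta}$ with $\eta_0=1$ and $\eta_k=O(a^{|k|})$. If $\gamma$ is not an integer, this is the usual Floquet solution. If $\gamma\ge3$ is an integer, the monodromy has finite order and trace $\pm2$, so it is $\pm1$, and we select the solution with $\eta_{-\gamma}=0$. The coefficients satisfy

$$
D_k\eta_k=\sum_j(\Phi_{k-j}-\delta_{kj})\,\eta_j,\qquad D_k=\frac{4k(k+\gamma)}{\gamma^2}.
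$$

With $e_\pm=1/D_{\pm1}$, the equations for $k=\pm2$ and $k=\pm1$ give

$$
\eta_{\pm2}=\frac{c_2+e_\pm}{D_{\pm2}}\,a^2+\cdots,\qquad
\eta_{\pm1}=e_\pm a+e_\pm\left(\frac b3+c_0e_\pm+c_2e_\mp+\frac{c_2+e_\pm}{D_{\pm2}}\right)a^3+\cdots .
$$

Put $t=1/(\gamma^2-1)$, so that $e_++e_-=-(1+t)/2$ and $e_+e_-=-(1+t)^2/(16t)$. At order $a^2$, the equation for $k=0$ reads $c_0+e_++e_-=0$, that is,

$$
b=1+3t.\tag{5.2}
$$

At this order only the 2-jet of $\varphi$ at $u_0$ enters, and every 2-jet with $\varphi'\neq0$ belongs to a function with constant $b$. Hence (5.2) holds at every $u_0$ with $\varphi'(u_0)\ne0$, without assuming that $b$ is constant. It follows that $b$ is constant and the full expansion applies.

For $\gamma=\frac12$, equation (5.2) gives $b=-3$, that is, $\varphi''=0$. Then $G$ is a cubic polynomial, which proves the second claim.

At order $a^4$, the equation for $k=0$ reads

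$$
c_4+\frac{2b}3(e_++e_-)+\Big[c_0(e_+^2+e_-^2)+2c_2e_+e_-\Big]+\sum_\pm\frac{(c_2+e_\pm)^2}{D_{\pm2}}=0 .
$$

By (5.2), we have $c_2+e_\pm=(\gamma\pm2)(3\gamma\mp2)/\big(12(\pm\gamma-1)\big)$, and the four terms are

$$
\frac{61+258t+213t^2}{288},\qquad-\frac{(1+t)(1+3t)}3,\qquad\frac{(1+t)^3}8-\frac{(1+t)^2}{24t},\qquad\frac{(1+t)(12+11t+3t^2)}{288\,t}.
$$

Their sum is

$$
\frac{t(3t-1)(3t+4)}{72}=\frac{(4-\gamma^2)(4\gamma^2-1)}{72(\gamma^2-1)^3}.
$$

This is nonzero for $\gamma\notin\{\frac12,1,2\}$. For these ratios $\varphi$ must therefore be constant. ∎

**Corollary 2.** *Let $N=2$ and let $V$ be even and $\{1\}$-superintegrable. Then either the first axis is a Higgs axis, or $\omega_2=2\omega_1$ and $V=W_\mu$.*

*Proof.* By Lemma 3 and Corollary 1, only $\gamma=\frac12$ remains to be considered. In that case $V$ is some $W_\mu$ with the axes interchanged. By Lemma 3, the second function in (4.2) is a polynomial.

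The square root in that function must then be rational, which happens only for $\mu=0$ or $\mu=\kappa$. The value $\mu=\kappa$ gives $2\omega^2q_2^2/(1-\kappa q_2^2)^2$, which is not a polynomial. The value $\mu=0$ gives $2\omega^2q_2^2$, a Higgs axis. ∎

### 5.2 The Rosochatius terms force the reflection symmetries

**Lemma 4.** *If $V$ is $\{1,\dots,N\}$-superintegrable, then $V$ is even.*

*Proof.* Let $\mathbf q=\rho\,\mathbf e$, with $\rho>0$ small and $\mathbf e$ in a small ball inside the positive orthant. By (2.2), $\mathbf q$ is the equilibrium for $\lambda_i=-q_i^3F_i/2>0$. The linearized equation there is $\delta\mathbf q''=-M\,\delta\mathbf q$, with

$$
M_{ij}=-\partial_jF_i-3\delta_{ij}F_i/q_i,\qquad M\to4\,\mathrm{diag}(\omega_i^2)\quad\text{as }\rho\to0.
$$

By Lemma 1, $M$ is diagonalizable and its eigenvalues have rational ratios. By continuity these ratios are constant. Hence

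$$
\Psi(M):=\prod_\nu\left(M-\nu\,\frac{\operatorname{tr}M}{\sum_k\omega_k^2}\right)=0,
$$

where $\nu$ runs over the distinct values of $\omega_i^2$.

Let $V^{e}$ be the average of $V$ over the coordinate reflections, and let $M^e$ be the corresponding matrix. Suppose that $V-V^e$ has a nonzero lowest term $P$, of degree $d\ge3$. Then $M=M^e+L+O(\rho^{d-1})$, where $L_{ij}=\partial_i\partial_jP+3\delta_{ij}\,\partial_iP/q_i$. Therefore

$$
0=\Psi(M)_{ii}=\Psi(M^e)_{ii}+C_i\left(L_{ii}-\omega_i^2\frac{\operatorname{tr}L}{\sum_k\omega_k^2}\right)+O(\rho^{d-1}),
$$

with $C_i=\prod_{\nu\ne\omega_i^2}4(\omega_i^2-\nu)\ne0$.

The function $\Psi(M^e)_{ii}$ is analytic and even. The bracket is homogeneous of degree $d-2$ and contains no even monomial. So the bracket vanishes, and

$$
\omega_i^{-2}\left(\partial_i^2+3q_i^{-1}\partial_i\right)P\quad\text{is independent of }i.
$$

Choose $i$ such that $P$ contains an odd power of $q_i$, and let $\ell$ be the least such exponent. The expression with index $i$ contains $q_i^{\ell-2}$, because $\ell(\ell+2)\ne0$. The expression with any other index does not. This is a contradiction. ∎

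### 5.3 End of the proof of the Theorem

By Lemma 4, $V$ is even in both parts. For $i\in R$ and $j\ne i$, set all Rosochatius parameters other than $\lambda_i$ to zero and restrict to the invariant $(i,j)$-plane. Corollary 2 shows that either $i$ is a Higgs axis, or $\omega_j=2\omega_i$ for all $j\ne i$. The second alternative can hold for at most one $i$.

Suppose first that every axis in $R$ is a Higgs axis. By Corollary 1(c) they share a frequency $\omega$. Relabel so that $R\supset\{1,\dots,N-1\}$. The ratio $\gamma=\omega_N/\omega$ is rational by Lemma 1, and $V=V^\gamma$ by Lemma 2(a). If $N\in R$, then $\gamma=1$.

Suppose next that one axis in $R$ is not a Higgs axis. The frequencies are then $(\omega,\dots,\omega,\omega/2)$ up to order. If $R$ contains a second axis, that one is a Higgs axis, and Lemma 2(a) gives $V=V^{1/2}$. Otherwise $R$ has one element, so $N=2$, and $V=W_\mu$ by Corollary 2. ∎

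## 6. The oscillator of Ballesteros, Blasco, Herranz and Musso

The Theorem concerns all small values of $\lambda$ at once. For the Hamiltonian $\mathcal H_\kappa$ of [4], each parameter value can be decided separately. In parallel coordinates, $\mathcal H_\kappa$ is (3.1) with $N=2$ and

$$
U(\xi)=\frac{\Omega_2}4\,\mathrm T^2(2\xi)+\frac{\lambda_2}{\mathrm S^2(\xi)} .
$$

On the sphere we take the region $|\xi|<\pi/(4\sqrt\kappa)$ adjacent to the origin.

**Proposition 3.** *Let $\kappa\ne0$, $\Omega_1,\Omega_2>0$ and $\lambda_1,\lambda_2\ge0$. Then $\mathcal H_\kappa$ is superintegrable in a well if and only if $\Omega_2=4\Omega_1$ and $\lambda_2=0$.*

*Proof.* For $\lambda_2=0$ this is Proposition 1. Let $\lambda_2>0$, scale $\kappa$ to $\pm1$, and suppose that $\mathcal H_\kappa$ is superintegrable. By (3.2) and analyticity, $\Pi(I)=c/\sqrt{\Omega_1+\kappa I}$ for the whole family of oscillations around the minimum value $I_0$ of $U$. Abel's inversion formula [15, §12] gives the distance between the turning points:

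$$
\xi_+-\xi_-=\frac c{\pi\sqrt2}\int_{I_0}^I\frac{dI'}{\sqrt{(I-I')(\Omega_1+\kappa I')}} .\tag{6.1}
$$

For $\kappa=1$, the function $U$ is convex on $(0,\pi/4)$ and infinite at both ends, so $I$ ranges up to $\infty$. The integral equals $\pi-2\arcsin\sqrt{(I_0+\Omega_1)/(I+\Omega_1)}$. This is a constant plus an odd analytic function of $h=I^{-1/2}$.

The turning point $\xi_-$ is odd in $h$, since $U$ is even with a double pole at $0$. Hence $\pi/4-\xi_+$ is odd in $h$, and $U$ is even about $\pi/4$. This is false, because $\tan^22\xi$ is even about $\pi/4$ and $1/\sin^2\xi$ is not.

For $\kappa=-1$, the function $U$ approaches its limit at infinity from above. The family of oscillations therefore ends at an energy $I_*$ at which a turning point reaches a critical point of $U$. There $\xi_+-\xi_-$ stays finite while $\Pi\to\infty$, which forces $I_*=\Omega_1$. But (6.1) diverges as $I\to\Omega_1$, a contradiction. ∎

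## 7. Concluding remarks and open problems

The loss of superintegrability observed in [4] is a general effect of curvature. In the plane every commensurate oscillator supports both Rosochatius terms. On $\mathbf S^2$ and $\mathbf H^2$ only $V^1$ and $V^{1/2}$ do. Thus the $1:2$ oscillator that supports both terms is $W_0$, whereas [4] starts from $W_\kappa$.

In higher dimensions, the existence conjecture of [4] fails for even potentials. By Corollary 1(c), the $1:1:2:2$ oscillator has no even superintegrable curved analogue, with or without Rosochatius terms. By the Theorem, the $1:2:3$ oscillator has none that supports two Rosochatius terms.

Three questions remain open.

- The third integral of $W_\mu$ given by Lemma 1 is analytic in the well. We do not claim that it can be chosen polynomial in the momenta for $\mu\ne0,\kappa$.
- Without Rosochatius terms, Corollary 1 settles the ratios $1:1$ and $1:2$. For other ratios, Lemma 2 shows that an even solution is determined by at most $m+n-2$ parameters, but we have not classified the solutions.
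- The Theorem concerns the standard terms $\lambda_i/x_i^2$. Other deformations of $\lambda_i/q_i^2$ behave differently. For example, the proof of Proposition 1 shows that $V^\gamma$ supports the TTW term $\lambda/\big(\mathrm C^2(y)\,\mathrm S^2(\gamma\xi)\big)$ for every rational $\gamma$. A classification allowing arbitrary deformations is still missing.
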